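\documentclass[12pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}^{\Sigma}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Optimal rigidity for varifolds by mollification]{A short proof of optimal rigidity for varifolds with almost minimal Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
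\maketitle

\noindent\textbf{Abstract.} \textit{Bi and Zhou proved that an integral $2$-varifold in $\R^n$ with mass $4\pi$ and Willmore energy at most $4\pi+\delta^2$, $\delta$ small, has a conformal parameterization within $C\delta$ of a round sphere in $W^{2,2}$, with logarithmic conformal factor bounded by $C\delta$. We give a short proof which does not need their bi-Lipschitz regularity theorem. We mollify the varifold at one scale, and use the Gauss--Bonnet formula to show that this costs arbitrarily little energy. The estimate for the resulting smooth surfaces is proved directly.}
\vskip0.3cm

\noindent\textbf{Keywords.} Willmore energy, varifold, mollification, quantitative rigidity
\vskip0.3cm

\noindent\textbf{MSC2020.} 49Q20, 53A05

\tableofcontents

\section{Introduction}

Consider an integral $2$-varifold $V=\underline{v}(\Sigma,\theta)$ in $\R^n$, $n\ge3$, with weight measure $\mu$ and $\Sigma=\operatorname{spt}\mu$. Suppose that it has generalized mean curvature $H\in L^2(d\mu)$, so that
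\begin{equation}\label{first variation}
\int\dv X\,d\mu=-\int H\cdot X\,d\mu\qquad\text{for all }X\in C^1_c(\R^n,\R^n).
\end{equation}
If the mass is finite and nonzero, the Willmore energy $\W(V)=\frac14\int|H|^2d\mu$ is at least $4\pi$, and only round spheres of multiplicity one attain this value \cite{LY82,KS04,LS14}. This paper concerns the stability of these minimizers.

For a smooth sphere, $2(\W-4\pi)$ is the squared $L^2$ norm of the trace free second fundamental form. De Lellis and M\"uller \cite{DM05,DM06} for $n=3$, and Lamm and Sch\"atzle \cite{LS14} for all $n$, showed that this norm, when small, controls the distance to a round sphere linearly. Bi and Zhou extended the estimate to varifolds. Their result is the theorem that we reprove.

\begin{theorem}[Bi--Zhou {\cite[Theorem 1.3]{BZ24}}]\label{main theorem}
There are $\delta_0=\delta_0(n)>0$ and $C=C(n)$ with the following property. Let $V=\underline{v}(\Sigma,\theta)$ be an integral $2$-varifold in $\R^n$ with $H\in L^2(d\mu)$ and
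\[
\mu(\R^n)=4\pi,\qquad \W(V)\le4\pi+\delta^2,\qquad 0\le\delta<\delta_0 .
\]
Then, after a translation of $V$, there are a round unit sphere $\Sp\subset\R^n$ centered at $0$ and a bi-Lipschitz homeomorphism $\Phi:\Sp\to\Sigma$ such that $d\Phi\otimes d\Phi=e^{2v}g_{\Sp}$ with $v$ continuous, and
\begin{equation}\label{main estimate}
\|\Phi-\id_{\Sp}\|_{W^{2,2}(\Sp)}+\|v\|_{C^0(\Sp)}\le C\delta .
\end{equation}
\end{theorem}

The main difficulty is that $V$ comes with neither a parameterization nor a second fundamental form. In \cite{BZ24} both are supplied by the regularity theorem of \cite{BZ22}. That theorem is proved by extending Semmes' parameterization of chord-arc surfaces \cite{Sem91} to varifolds, solving a Plateau problem in a metric space by the theory of Lytchak and Wenger \cite{LW17}, and showing that the solution is quasi-symmetric and that its conformal factor is a Muckenhoupt weight. We replace all of this by a direct proof of the following statement.

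\begin{theorem}\label{approximation}
There is $\gamma=\gamma(n)>0$ such that, for every integral $2$-varifold $V$ in $\R^n$ with $0<\mu(\R^n)<\infty$ and $\W(V)<4\pi(1+\gamma)$, there are smooth closed embedded surfaces $M_k$ which converge to $\Sigma$ in Hausdorff distance and satisfy
\[
\lim_{k\to\infty}\Ha(M_k)=\mu(\R^n),\qquad\limsup_{k\to\infty}\W(M_k)\le\W(V).
\]
\end{theorem}

Smooth approximation is known as a consequence of the regularity theorem, see \cite{BZ22} and Rupp--Scharrer \cite{RS24}, and it is used in \cite{BZ26} to carry an estimate for almost CMC surfaces over to varifolds. Our contribution is to obtain it without knowing that $V$ is regular. The surfaces $M_k$ are explicit mollifications of $V$. Their mean curvature is bounded by an average of $|H|$, up to an error whose squared $L^2$ norm is a small multiple of the total excess of $V$ at the mollification scale. This excess is in turn controlled by $\int_{M_k}|A|^2$, which the Gauss--Bonnet formula converts back into mean curvature. So the error can be absorbed.

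Several of our tools are borrowed. Mollification as a method in regularity theory goes back to De Giorgi \cite{DG61}, and the formula defining $M_k$ is a variant of one used in manifold fitting, see \cite[Section 12]{FILN23}. In the smooth case we follow \cite{LS14,BZ24} in inverting at a point of the surface and in expanding $\int|H+2x|^2$. From \cite{BZ24} we also take the Hessian identity in \eqref{Hessian}, the comparison with affine isometries, and the observation that the conformal factor itself, rather than its logarithm, has a Jacobian structure. Since our surfaces are smooth, these are enough to bound the conformal factor by absorption, with no previous smallness and no Hardy space theory. No result of \cite{BZ22,BZ24,DM05,DM06,LS14} is assumed. We use the monotonicity formula, Allard's compactness theorem, Allard's regularity theorem for stationary varifolds, and classical facts on smooth surfaces and Sobolev functions. The best value of $\delta_0(3)$, which is a separate result of \cite{BZ24}, is not discussed here.

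The paper is organized as follows. Section \ref{sec:pre} collects the standard facts. In Section \ref{sec:approx} we mollify the varifold and prove Theorem \ref{approximation}. Section \ref{sec:plane} treats the inversion of a smooth surface with energy close to $4\pi$. In Section \ref{sec:sphere} we invert back and pass to the limit.

\section{Preliminaries}\label{sec:pre}

All varifolds are integral $2$-varifolds in $\R^n$ with $H\in L^2(d\mu)$. We write $P_y$ for the orthogonal projection onto $T_y\Sigma$ and $Q_y=I-P_y$, so that $\dv X=\tr(P_yDX)$. A \emph{plane} $L$ is an affine $2$-plane, and $P_L$ is the projection onto its direction. A \emph{surface} is smooth, properly embedded and without boundary; it need not be connected or orientable. Open balls in $\R^n$ and $\R^2$ are denoted by $B(x,r)$ and $D(z,r)$. Constants $C$, and those implied by $O(\cdot)$, depend only on $n$.

We recall the monotonicity formula \cite{Sim93}, \cite[Appendix A]{KS04}, which holds for integral varifolds because $H\perp T_y\Sigma$ almost everywhere \cite{Bra78}. The density $\Theta(\mu,x)$ exists everywhere, it is at least $1$ on $\Sigma$, and
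\begin{equation}\label{monotonicity}
\begin{aligned}
m(x,\rho)&:=\frac{\mu(B(x,\rho))}{\rho^2}+\frac1{16}\int_{B(x,\rho)}|H|^2d\mu+\frac1{2\rho^2}\int_{B(x,\rho)}(y-x)\cdot H\,d\mu(y)\\
&\phantom{:}=\pi\Theta(\mu,x)+\int_{B(x,\rho)}\Big|\frac H4+\frac{Q_y(y-x)}{|y-x|^2}\Big|^2d\mu(y).
\end{aligned}
\end{equation}
Put $\alpha(x,\rho)=\rho^{-1}\mu(B(x,\rho))^{1/2}$ and $h(x,\rho)=\|H\|_{L^2(B(x,\rho),d\mu)}$.

\begin{lemma}\label{ratios}
For $x\in\Sigma$ and $0<\sigma\le\rho$,
\begin{equation}\label{ratio}
\sqrt\pi-\tfrac14h(x,\sigma)\le\alpha(x,\sigma)\le\alpha(x,\rho)+\tfrac12h(x,\rho).
\end{equation}
If $\mu(\R^n)<\infty$, then $\Sigma$ is compact, $m(x,\rho)\to\frac14\W(V)$ as $\rho\to\infty$, and
\begin{equation}\label{ratio global}
\alpha(x,\sigma)\le\tfrac12\W(V)^{1/2}+\tfrac14h(x,\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The third term in the definition of $m$ is at most $\alpha h/2$ in absolute value. Hence $|\sqrt m-\alpha|\le h/4$, and $m\to\W(V)/4$ when the mass is finite. The inequalities follow because $m$ is nondecreasing in $\rho$ and at least $\pi$. For finite mass, $\alpha(x,1)$ and $h(x,1)$ tend to $0$ as $|x|\to\infty$, so the lower bound in \eqref{ratio} shows that $\Sigma$ is bounded.
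\end{proof}

\begin{defi}\label{close}
We say that $V$ is \emph{$\eps$-close} to a plane $L$ at $a\in\Sigma$ if $h(a,10)\le\eps$, if $\dist(y,L)\le\eps$ for all $y\in\Sigma\cap B(a,10)$, and if
\begin{equation}\label{weakly close}
\Big|\int\varphi\,d\mu-\int_L\varphi\,d\Ha\Big|\le\eps
\end{equation}
for all $1$-Lipschitz $\varphi$ vanishing outside $B(a,10)$. We call $V$ \emph{$\eps$-flat} if at each $a\in\Sigma$ it is $\eps$-close to some plane. A property holds \emph{at scale $r$} if it holds after dilation by $1/r$.
\end{defi}

\begin{lemma}\label{flatness}
There is $\gamma=\gamma(n)\in(0,1)$, and for each $\eps>0$ there is $\tau=\tau(n,\eps)>0$, such that the following holds. If $a\in\Sigma$, $\alpha(a,1/\tau)^2\le(1+\gamma)\pi$ and $h(a,1/\tau)\le\tau$, then $V$ is $\eps$-close to a plane at $a$.
\end{lemma}

\begin{proof}
Allard's regularity theorem \cite{All72}, \cite[\S24]{Sim83}, applied on arbitrarily large balls, gives $\gamma\in(0,1)$ with this property: a stationary integral varifold with $0$ in its support and $\mu(B(0,\rho))\le(1+\gamma)\pi\rho^2$ for all $\rho$ is a plane of multiplicity one.

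Suppose that $V_k$ are counterexamples with $a=0$ and $\tau_k\to0$. By \eqref{ratio}, $\limsup_k\mu_k(B(0,\rho))\le(1+\gamma)\pi\rho^2$ for every $\rho$. So the masses are locally bounded and the first variations tend to zero locally. By Allard's compactness theorem \cite[\S42]{Sim83}, a subsequence converges to a stationary integral varifold. By the lower bound in \eqref{ratio}, its support contains every limit of points $y_k\in\Sigma_k$, and in particular $0$. The limit is therefore a plane $L$ of multiplicity one, and $\dist(\cdot,L)\to0$ uniformly on $\Sigma_k\cap B(0,10)$. The test functions in \eqref{weakly close} form a compact subset of $C^0$, so \eqref{weakly close} also holds for large $k$. This is a contradiction.
\end{proof}

We define the \emph{excess} of $V$ in a ball $B$ with respect to a plane $L$ by
\[
E(B,L)=\int_B\big(\dist(y,L)^2+|P_y-P_L|^2+|H|^2\big)\,d\mu(y).
\]
It satisfies the usual Caccioppoli inequality \cite[Lemma 22.2]{Sim83}:
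\begin{equation}\label{Caccioppoli}
E(B(a,\rho),L)\le C\int_{B(a,\rho+1)}\big(\dist(y,L)^2+|H|^2\big)\,d\mu(y).
\end{equation}
Indeed, if $0\in L$, $y''=y-P_Ly$ and $\varphi$ is a cut-off function, then $\dv(\varphi^2y'')=\frac12\varphi^2|P_y-P_L|^2+2\varphi\nabla\varphi\cdot(P_y-P_L)y''$, and \eqref{Caccioppoli} follows from \eqref{first variation} and Young's inequality.

The last fact is a form of the tubular neighborhood theorem.

\begin{lemma}\label{tubular}
There is $\kappa=\kappa(n)>0$ such that two surfaces $M,M'$ are diffeomorphic if, for each $p\in M\cup M'$, both agree in $B(p,1)$ with graphs over a common plane of functions with $C^2$ norm at most $\kappa$.
\end{lemma}

\begin{proof}
For $p\in M$, the affine normal space of $M$ at $p$ meets $M'\cap B(p,1)$ in exactly one point $q$. The intersection is transversal, and $|q-p|\le C\kappa$. Conversely, for $q\in M'$ the function $|\cdot-q|^2$ has Hessian $2I+O(\kappa)$ in the graph coordinates of $M\cap B(q,1)$. It has exactly one critical point there, a nondegenerate minimum. So $p\mapsto q$ is smooth and has a smooth inverse.
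\end{proof}

\section{Smooth approximation of the varifold}\label{sec:approx}

Fix a smooth function $\eta\ge0$ on $[0,\infty)$, constant near $0$ and with compact support in $[0,1)$, such that $\int_{\R^2}\eta(|z|)\,dz=1$. Let $\zeta(t)=\int_t^\infty s\eta(s)\,ds$. We also regard $\eta$ and $\zeta$ as radial functions on $\R^n$, so that $\nabla\zeta(z)=-\eta(z)z$. Put
\[
u(x)=\int\eta(x-y)\,d\mu(y),\qquad U=\{u>\tfrac12\},
\]
and for $x\in U$ define
\[
\langle f\rangle_x=\frac1{u(x)}\int\eta(x-y)f(y)\,d\mu(y),\qquad b(x)=x-\langle y\rangle_x .
\]
Let $\Pi(x)$ be the span of the eigenvectors of the symmetric matrix $\langle P_y\rangle_x$ with eigenvalue greater than $\frac12$. The \emph{mollification} of $V$ is the set
\[
\Sigma_1=\{x\in U:\ b(x)\in\Pi(x)\}.
\]
Each of its points is at distance less than $1$ from $\Sigma$. We define $\Sigma_r$ by dilating $V$ by $1/r$, mollifying, and dilating back.

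\begin{lemma}\label{graph}
There is $\eps_1=\eps_1(n)>0$ such that the following holds. Let $V$ be $\eps$-close to $L$ at $a$, where $\eps\le\eps_1$. Choose Euclidean coordinates $x=(x',x'')\in\R^2\times\R^{n-2}$ with $L=\{x''=0\}$ and $a'=0$. Then $\Sigma_1$ agrees in $B(a,5)$ with the graph of a smooth function $g:D(0,5)\to\R^{n-2}$ with $\|g\|_{C^2}\le C\eps$. Moreover, for $y\in\Sigma\cap B(a,5)$ and $p\in\Sigma_1\cap B(a,5)$,
\begin{align}
|y''-g(y')|&\le C|b(y)|,\label{distance}\\
|H_{\Sigma_1}(p)|&\le\int\eta(p-y)|H(y)|\,d\mu(y)+C\eps\,E(B(p,1),L)^{1/2}.\label{pointwise H}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1. The equation of $\Sigma_1$.} Let $e(x)=E(B(x,1),L)^{1/2}$. By \eqref{weakly close} we have $\mu(B(a,9))\le C$, so \eqref{Caccioppoli} gives $e\le C\eps$ on $B(a,7)$. Also by \eqref{weakly close},
\begin{equation}\label{weight}
\|u-u_L\|_{C^2(B(a,7))}\le C\eps,\qquad\text{where }u_L(x)=\int_L\eta(x-y)\,d\Ha(y).
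\end{equation}
The function $u_L$ depends only on $x''$ and equals $1$ on $L$. Hence, for a fixed $c\in(0,1)$ and small $\eps_1$, the slab $Z=\{|x'|<5,\ |x''|\le c\}$ lies in $U\cap B(a,7)$.

On $U\cap B(a,7)$, write $f=O_2(e^j)$ if $|f|+|Df|+|D^2f|\le Ce^j$ pointwise. Differentiating the kernel and using the Cauchy--Schwarz inequality, we get
\[
\langle y''\rangle=O_2(e),\qquad\langle P_y\rangle-P_L=O_2(e).
\]
Near $P_L$, the spectral subspace for the eigenvalues greater than $\frac12$ depends smoothly on the matrix. So $\Pi(x)$ is the graph of a linear map $\Lambda(x):\R^2\to\R^{n-2}$, and $\Lambda=O_2(e)$. Next, \eqref{first variation} gives $\int P_y\nabla\varphi\,d\mu=-\int\varphi H\,d\mu$ for scalar $\varphi$. With $\varphi(y)=\zeta(x-y)$ this yields
\[
u(x)P_Lb(x)=\int\eta(x-y)(P_L-P_y)(x-y)\,d\mu(y)-\int\zeta(x-y)H(y)\,d\mu(y),
\]
so the component $b'$ of $b$ is also $O_2(e)$. The condition $b\in\Pi$ says that $b''=\Lambda b'$, that is,
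\begin{equation}\label{fixed point}
x''=G(x),\qquad\text{where }G:=\langle y''\rangle+\Lambda b'=\langle y''\rangle+O_2(e^2)=O_2(e).
\end{equation}

\emph{Step 2. The graph.} Since $e\le C\eps$, every solution of \eqref{fixed point} in $U\cap B(a,5)$ lies in $Z$. For $|x'|<5$, the map $G(x',\cdot)$ sends $\{|x''|\le c\}$ into itself and has Lipschitz constant at most $\frac12$. Let $g(x')$ be its fixed point. By the implicit function theorem $g$ is smooth. Differentiating $g(x')=G(x',g(x'))$ twice, we find at $p=(p',g(p'))$, with $e=e(p)$,
\begin{equation}\label{derivatives}
|g|+|Dg|+|D^2g|\le Ce,\qquad\Delta g=\Delta'G+O(e^2)=\Delta'\langle y''\rangle+O(e^2).
\end{equation}
Here $\Delta'$ is the Laplacian in the first two variables. This proves the first assertion. Any $y\in\Sigma\cap B(a,5)$ lies in $Z$, and the contraction property gives
\[
|y''-g(y')|\le2|y''-G(y)|=2|b''(y)-\Lambda(y)b'(y)|\le C|b(y)|.
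\]

\emph{Step 3. The mean curvature.} Let $\varphi(y)=\eta(p-y)$. By \eqref{weight}, $u(p)=1+O(\eps)$, and the first two $x'$-derivatives of $u$ at $p$ are $O(\eps)$. Thus \eqref{derivatives} becomes
\[
\Delta g(p')=\int y''\Delta'\varphi\,d\mu+O(\eps e).
\]
For a unit vector $\xi\perp L$, take $X=\varphi\,\xi-(y\cdot\xi)\nabla\varphi$. The symmetric part of $DX$ is $-(y\cdot\xi)D^2\varphi$, so \eqref{first variation} reads
\[
\int(y\cdot\xi)\tr(P_yD^2\varphi)\,d\mu=\int\varphi\,H\cdot\xi\,d\mu-\int(y\cdot\xi)\,H\cdot\nabla\varphi\,d\mu.
\]
The last integral is $O(e^2)$, and replacing $P_y$ by $P_L$ on the left costs $O(e^2)$. As $\tr(P_LD^2\varphi)=\Delta'\varphi$, we obtain $\Delta g(p')=\int\varphi H''d\mu+O(\eps e)$. Finally, the mean curvature of a graph with small gradient has length at most $|\Delta g|+C|Dg|^2|D^2g|$. This gives \eqref{pointwise H}.
\end{proof}

\begin{corollary}\label{same type}
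There is $\eps_2=\eps_2(n)\in(0,\eps_1)$ such that, if $V$ is $\eps_2$-flat at every scale $r$ in an interval, then the corresponding sets $\Sigma_r$ are mutually diffeomorphic surfaces, and $\Sigma_r$ is within Hausdorff distance $r$ of $\Sigma$.
\end{corollary}

\begin{proof}
Lemma \ref{graph} shows that $\Sigma_r$ is a surface and gives the distance bound. It remains to compare $\Sigma_1$ and $\Sigma_s$ for $\frac12\le s\le1$, when $V$ is $\eps_2$-flat at scale $1$. Given $p\in\Sigma_1\cup\Sigma_s$, choose $a\in\Sigma\cap B(p,1)$ and a plane $L$ to which $V$ is $\eps_2$-close at $a$. Then $V$ is $8\eps_2$-close to $L$ at $a$ at scale $s$. In $B(a,2)\supset B(p,1)$, both surfaces are therefore graphs over $L$ with $C^2$ norm at most $C\eps_2$. We choose $\eps_2$ so that $8\eps_2\le\eps_1$ and $C\eps_2\le\kappa$, and apply Lemma \ref{tubular}.
\end{proof}

In view of \eqref{distance}, we need to know how far a point of $\Sigma$ is from the barycenter around it. This is a mean value property of the coordinate functions.

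\begin{lemma}\label{barycenter}
If $V$ is $\eps$-close to a plane at $x\in\Sigma$ and $\eps\le\eps_1$, then
\[
|b(x)|^2\le C\int_{B(x,1)}|H|^2d\mu+C\sqrt\eps\int_{B(x,1)}\frac{|Q_y(y-x)|^2}{|y-x|^2}\,d\mu(y).
\]
\end{lemma}

\begin{proof}
Take $x=0$ and write $t=|y|$. Apply \eqref{weakly close} to a function with Lipschitz constant $\eps^{-1/2}$ which goes from $1$ on $B(0,1)$ to $0$ outside $B(0,1+\sqrt\eps)$. This gives $\mu(B(0,1))\le\pi+C\sqrt\eps$, and hence $m(0,1)\le\pi+C\sqrt\eps$. By \eqref{monotonicity} and \eqref{ratio},
\begin{equation}\label{remainder}
\int_{B(0,1)}\frac{|Q_yy|^2}{t^4}\,d\mu\le C\sqrt\eps,\qquad\mu(B(0,\sigma))\le C\sigma^2\quad\text{for }\sigma\le1.
\end{equation}
Let $\beta(t)=-\zeta(t)/t^2$ and $\omega(t)=\int_t^\infty s\beta(s)\,ds$. Both vanish for $t\ge1$, and
\[
2\beta+t\beta'=\eta,\qquad\beta+\omega'/t=0.
\]
For a unit vector $\xi$, the field $X=\beta(t)(y\cdot\xi)\,y+\omega(t)\,\xi$ therefore satisfies
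\begin{align*}
\dv X&=\Big(2\beta+\beta'\,\frac{|P_yy|^2}t\Big)\,y\cdot\xi+\Big(\beta+\frac{\omega'}t\Big)P_yy\cdot\xi\\
&=\Big(\eta-\beta'\,\frac{|Q_yy|^2}t\Big)\,y\cdot\xi .
\end{align*}
We have $|X|\le C(1+|\log t|)$ and $|\beta'|\le Ct^{-3}$. By \eqref{remainder}, $\dv X\in L^1(d\mu)$ and $\|X\|_{L^2(d\mu)}\le C$, and cutting $X$ off in $B(0,\sigma)$ produces an extra term $O(\sigma|\log\sigma|)$ in \eqref{first variation}. Letting $\sigma\to0$, we see that \eqref{first variation} holds for $X$. Since $u(0)>\frac12$ and $\xi$ is arbitrary,
\[
|b(0)|\le2\Big|\int\eta(y)\,y\,d\mu\Big|\le C\,h(0,1)+C\int_{B(0,1)}\frac{|Q_yy|}{t^2}\cdot\frac{|Q_yy|}t\,d\mu .
\]
The Cauchy--Schwarz inequality and \eqref{remainder} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approximation}]
Take $\gamma$ from Lemma \ref{flatness}. The finite measure $|H|^2\mu$ has no atoms and $\Sigma$ is compact, so $\sup_{a\in\Sigma}h(a,\rho)\to0$ as $\rho\to0$. By \eqref{ratio global} and Lemma \ref{flatness}, for each $\eps>0$ there is $r_\eps\in(0,\eps)$ such that $V$ is $\eps$-flat at all scales $r\le r_\eps$. By Corollary \ref{same type}, the $\Sigma_r$ are closed surfaces for small $r$, and their Euler characteristic $\chi$ does not depend on $r$. Fix a small $\eps>0$.

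\emph{Step 1. Choice of the scale.} Let
\[
J(s)=\iint_{|x-y|<s}|Q_y(y-x)|^2\,d\mu(x)\,d\mu(y).
\]
By \eqref{ratio global}, $J(s)\le C\mu(\R^n)s^4$, so $J(s)/s^3$ is bounded on $(0,r_\eps]$. Choose $r$ in this interval at which it is at least half of its supremum. Dilate so that $r=1$, which does not change $\W(V)$, and write $M=\Sigma_1$. Then $J(s)\le2s^3J(1)$ for $s\le1$, and hence
\[
\iint_{|x-y|<1}\frac{|Q_y(y-x)|^2}{|y-x|^2}\,d\mu\,d\mu\le\sum_{j\ge0}4^{j+1}J(2^{-j})\le16J(1).
\]
Integrating the estimate of Lemma \ref{barycenter} in $x$, we get
\begin{equation}\label{b estimate}
\int|b|^2d\mu\le C\,\W(V)+C\sqrt\eps\,J(1).
\end{equation}

\emph{Step 2. The curvature of $M$ controls the excess.} Let $\{a_i\}$ be a maximal subset of $\Sigma$ with mutual distances at least $1$. It is finite, the balls $B(a_i,1)$ cover $\Sigma$, the balls $B(a_i,2)$ cover $M$, and the balls $B(a_i,5)$ have overlap at most $C$. Let $g_i$ be the function given by Lemma \ref{graph} at $a_i$, and let $A$ be the second fundamental form of $M$. By the Poincar\'e inequality and the embedding $W^{2,2}\subset C^0$, there is an affine function $\ell_i$ with
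\begin{equation}\label{best plane}
\sup_{D(0,4)}|g_i-\ell_i|^2\le C\int_{D(0,4)}|D^2g_i|^2\le C\int_{M\cap B(a_i,5)}|A|^2d\Ha .
\end{equation}
Let $L_i$ be the graph of $\ell_i$. Since $\|g_i\|_{C^2}\le C\eps$, the coefficients of $\ell_i$ are $O(\eps)$, so $V$ is $C\eps$-close to $L_i$ at $a_i$. Define the total excess
\[
\mathcal E=\sum_iE(B(a_i,3),L_i)<\infty .
\]
For $|x-y|<1$ we have $|Q_y(y-x)|\le|P_y-P_{L_i}|+\dist(x,L_i)+\dist(y,L_i)$. Using this for $x\in B(a_i,1)$ and summing over $i$, we get $J(1)\le C\mathcal E$. On the other hand, \eqref{distance} and \eqref{best plane} give
\[
\dist(y,L_i)^2\le C|b(y)|^2+C\int_{M\cap B(a_i,5)}|A|^2d\Ha\qquad\text{for }y\in\Sigma\cap B(a_i,4).
\]
Insert this into \eqref{Caccioppoli}, sum over $i$, and use \eqref{b estimate}. The result is
\begin{equation}\label{excess by A}
\mathcal E\le C\,\W(V)+C\int_M|A|^2d\Ha+C\sqrt\eps\,\mathcal E .
\end{equation}

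\emph{Step 3. The excess controls the curvature of $M$.} By \eqref{weight} and the graph description of $M$,
\begin{equation}\label{marginals}
\int\eta(p-y)\,d\mu(y)=1+O(\eps),\qquad\int_M\eta(p-y)\,d\Ha(p)=1+O(\eps),
\end{equation}
for $p\in M$ and for $y\in\Sigma$ respectively. By the Cauchy--Schwarz inequality and Fubini's theorem, the kernel $\eta(p-y)$ thus defines an operator from $L^2(d\mu)$ to $L^2(M)$ of norm at most $1+C\eps$. On $M\cap B(a_i,2)$, which has area at most $C$, we apply \eqref{pointwise H} with the plane $L_i$. This gives
\begin{equation}\label{H by excess}
\W(M)^{1/2}\le(1+C\eps)\,\W(V)^{1/2}+C\eps\,\mathcal E^{1/2}.
\end{equation}
By the Gauss equation and the Gauss--Bonnet formula,
\[
\int_M|A|^2d\Ha=4\W(M)-4\pi\chi\le C\big(\W(V)+|\chi|\big)+C\eps^2\mathcal E .
\]

\emph{Step 4. Conclusion.} Substitute the last inequality into \eqref{excess by A}. For small $\eps$ the terms containing $\mathcal E$ on the right are absorbed, and $\mathcal E\le C(\W(V)+|\chi|)$. This bound does not depend on $\eps$, so \eqref{H by excess} gives $\W(M)\le\W(V)+o(1)$ as $\eps\to0$. Integrating \eqref{marginals} gives $\Ha(M)=(1+O(\eps))\mu(\R^n)$. Both statements are scale invariant, and in the original scale $M$ is within Hausdorff distance $r<\eps$ of $\Sigma$. Now let $\eps\to0$ along a sequence.
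\end{proof}

\section{Quantitative rigidity of the inverted surface}\label{sec:plane}

We begin with an estimate for conformal factors. It is a local, first order version of \cite[Proposition 3.2]{BZ24}. We prove it by the polar coordinate argument for Wente's inequality \cite{Wen69,BC84}.

\begin{lemma}\label{Wente}
Let $F\in W^{2,2}_{loc}(\R^2,\R^n)$ satisfy $F_i\cdot F_j=\lambda\delta_{ij}$ almost everywhere, where $F_i=\partial_iF$. Then $\lambda$ has a continuous representative, and its mean value $\lambda_R(z)$ over $D(z,R)$ satisfies
\[
|\lambda(z)-\lambda_R(z)|\le\frac1{2\pi}\int_{D(z,R)}|D^2F|^2 .
\]
\end{lemma}

\begin{proof}
The conformality relations give $\partial_1\lambda=2F_2\cdot F_{12}=-2F_1\cdot\partial_2F_2$ and $\partial_2\lambda=2F_1\cdot\partial_1F_2$. In polar coordinates $(t,\vartheta)$ about $z$, it follows that $t\,\partial_t\lambda=-2F_1\cdot\partial_\vartheta F_2$. Let $\bar\lambda(t)$ and $\bar F_1(t)$ denote means over the circle of radius $t$. Since $\lambda\in W^{1,1}_{loc}$, the function $\bar\lambda$ is locally absolutely continuous on $(0,\infty)$. By Wirtinger's inequality, for almost every $t$,
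\begin{align*}
2\pi t\,|\bar\lambda'(t)|&=2\Big|\int_0^{2\pi}(F_1-\bar F_1)\cdot\partial_\vartheta F_2\,d\vartheta\Big|\\
&\le\int_0^{2\pi}\big(|\partial_\vartheta F_1|^2+|\partial_\vartheta F_2|^2\big)\,d\vartheta\le t^2\int_0^{2\pi}|D^2F|^2d\vartheta .
\end{align*}
So the oscillation of $\bar\lambda$ on $(0,R)$ is at most $\frac1{2\pi}\int_{D(z,R)}|D^2F|^2$. Means over disks are averages of $\bar\lambda$, so the same bound holds for $|\lambda_\rho(z)-\lambda_R(z)|$ when $\rho\le R$. Hence the continuous functions $\lambda_\rho$ converge locally uniformly as $\rho\to0$. Their limit equals $\lambda$ almost everywhere and satisfies the stated estimate.
\end{proof}

Let $\iota(x)=x/|x|^2$ denote the inversion, in $\R^n$ or in $\R^2$, with $0$ and $\infty$ interchanged.

\begin{theorem}\label{plane}
There is $\delta_1=\delta_1(n)>0$ such that the following holds. Let $M$ be a closed surface with $0\in M$ and $\W(M)\le4\pi+\delta^2$, where $0\le\delta\le\delta_1$. Then there is a conformal diffeomorphism $\psi:\R^2\cup\{\infty\}\to M$ with $\psi(\infty)=0$ such that $F=\iota\circ\psi$ has the following property. For each $z_0\in\R^2$ and $R>0$ there is a linear isometric embedding $T:\R^2\to\R^n$ with
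\begin{equation}\label{affine}
|F(z)-F(z_0)-T(z-z_0)|\le C\delta R\qquad\text{for }|z-z_0|\le R .
\end{equation}
In particular, for all $z,z_0\in\R^2$,
\begin{equation}\label{bi-Lipschitz}
|F(z)-F(z_0)|=(1+O(\delta))\,|z-z_0| .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. The inverted surface.} Let $\tilde M=\iota(M\setminus\{0\})$, with mean curvature $\tilde H$. By the transformation law of the mean curvature under a conformal change of metric, $\iota$ pulls $|\tilde H|^2d\Ha$ back to $\big|H+4Q_yy/|y|^2\big|^2d\Ha$. So \eqref{monotonicity} with $x=0$ and $\rho\to\infty$ gives
\begin{equation}\label{inverted H}
\int_{\tilde M}|\tilde H|^2d\Ha=4(\W(M)-4\pi)\le4\delta^2 .
\end{equation}
Let $\phi$ be any smooth local parameterization of $M$ such that $\phi(0)=0$ and $T_\infty=D\phi(0)$ is isometric. For $|\nu|=1$, the map $t^{-1}\phi(t\nu)$ is smooth in $(t,\nu)$ up to $t=0$, where it equals $T_\infty\nu$. The same is then true of $t\,\iota(\phi(t\nu))=\iota(t^{-1}\phi(t\nu))$. Therefore $\iota(\phi(t\nu))-t^{-1}T_\infty\nu$ is smooth up to $t=0$. Putting $z=\nu/t$, we see that
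\begin{equation}\label{end}
|z|^j\,\big|D^j(\iota\circ\phi\circ\iota-T_\infty)(z)\big|\ \text{ is bounded as }|z|\to\infty,\qquad j=0,1,2.
\end{equation}
Thus, outside a compact set, $\tilde M$ is the graph over an exterior domain in $L_\infty=T_\infty(\R^2)$ of a bounded function whose first and second derivatives tend to $0$.

\emph{Step 2. $M$ is a sphere.} Regard $\tilde M$ as a varifold. For $a\in\tilde M$, Step 1 shows that $\alpha(a,\rho)\to\sqrt\pi$ as $\rho\to\infty$. By \eqref{ratio} and \eqref{inverted H}, $\alpha(a,\sigma)\le\sqrt\pi+\delta$ for all $\sigma$. If $\delta_1$ is small, then $2\delta\le\eps_2$, and Lemma \ref{flatness} shows that $\tilde M$ is $\eps_2$-flat at all scales. By Corollary \ref{same type}, its mollifications $\tilde M_r$, $0<r<\infty$, are all diffeomorphic.

We identify them for extreme values of $r$, using the description of the end in Step 1. At a sufficiently small scale $r$, the surface $\tilde M$ is, in the ball of radius $10$ about each of its points, a graph over the tangent plane with arbitrarily small $C^2$ norm. Lemmas \ref{graph} and \ref{tubular} then show that $\tilde M_r$ is diffeomorphic to $\tilde M$. At a sufficiently large scale $r$, the surface $\tilde M$ is $\eps_2$-close to the single plane $L_\infty$ at all of its points. Lemma \ref{graph} then shows that $\tilde M_r$ is an entire graph over $L_\infty$. Hence $\tilde M$ is diffeomorphic to $\R^2$, and its one-point compactification $M$ is a sphere.

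\emph{Step 3. The conformal factor.} The uniformization theorem gives a conformal diffeomorphism $\psi:\R^2\cup\{\infty\}\to M$ with $\psi(\infty)=0$. After a dilation of $\R^2$, the differential of $\phi=\psi\circ\iota$ at $0$ is isometric, so \eqref{end} applies to $F=\iota\circ\psi$. Write $F_i\cdot F_j=\lambda\delta_{ij}$. By \eqref{end}, $\lambda\to1$ at infinity, so $\sup\lambda<\infty$. Also by \eqref{end}, $\int_{\partial D(0,R)}|DF||D^2F|\to0$ as $R\to\infty$. We may therefore integrate by parts, and $\Delta F=\lambda\,\tilde H\circ F$ gives
\begin{equation}\label{Hessian}
\int_{\R^2}|D^2F|^2=\int_{\R^2}|\Delta F|^2\le\sup\lambda\int_{\tilde M}|\tilde H|^2d\Ha\le4\delta^2\sup\lambda .
\end{equation}
Letting $R\to\infty$ in Lemma \ref{Wente}, we obtain $\sup|\lambda-1|\le\frac2\pi\delta^2\sup\lambda$. For $\delta\le\frac12$ this forces $\sup\lambda\le2$, and so
\[
\sup|\lambda-1|\le2\delta^2,\qquad\int_{\R^2}|D^2F|^2\le8\delta^2 .
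\]

\emph{Step 4. Affine approximation.} Let $\bar T$ be the mean of $DF$ over $D(z_0,R)$. By the Poincar\'e inequality and the embedding $W^{2,2}\subset C^0$, scaled to this disk, the mean of $|DF-\bar T|^2$ is at most $C\delta^2$, and \eqref{affine} holds with $\bar T$ in place of $T$. Choose a point of the disk at which $|DF-\bar T|\le C\delta$, and let $T$ be the value of $\lambda^{-1/2}DF$ there. Then $T$ is isometric and $|T-\bar T|\le C\delta$. This proves \eqref{affine}, and the choice $R=|z-z_0|$ gives \eqref{bi-Lipschitz}.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{sec:sphere}

We first undo the inversion for a smooth surface, decreasing $\delta_1$ if necessary.

\begin{pro}\label{smooth case}
Let $M$ be a closed surface with $\Ha(M)=4\pi$ and $\W(M)\le4\pi+\delta^2$, where $0\le\delta\le\delta_1$. After a translation of $M$, there are a round unit sphere $\Sp$ centered at $0$ and a conformal diffeomorphism $\Phi:\Sp\to M$, with $d\Phi\otimes d\Phi=e^{2v}g_{\Sp}$, which satisfies \eqref{main estimate} and
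\begin{equation}\label{chords}
|\Phi(q_1)-\Phi(q_2)|=(1+O(\delta))\,|q_1-q_2|\qquad\text{for all }q_1,q_2\in\Sp .
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1. The uniform estimates.} Assume that $0\in M$, let $d=\max_M|x|$, and apply Theorem \ref{plane} to $d^{-1}M$. Then $\min|F|=1$, and after a translation of $\R^2$ we have $|F(0)|=1$. Let $T_R$ be the map in \eqref{affine} for $z_0=0$, and set $\ell(z)=F(0)+T_1z$. For $R\ge1$, comparing the two approximations on the unit disk gives $|T_R-T_1|\le C\delta R$. Taking $R=\max\{1,|z|\}$, we get $|F(z)-\ell(z)|\le C\delta(1+|z|^2)$. Together with \eqref{bi-Lipschitz}, this also gives
\[
|F|^2-|\ell|^2=2F(0)\cdot(F-\ell)+|F-F(0)|^2-|z|^2=O(\delta)(1+|z|^2).
\]
Since $|F(z)|\ge\max\{1,\frac12|z|-1\}$, we have $1+|z|^2\le C|F|^2$. Therefore
\begin{equation}\label{comparison}
|\ell|=(1+O(\delta))\,|F|,\qquad|F-\ell|\le C\delta\,|F|\,|\ell| .
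\end{equation}
In particular the plane $\ell(\R^2)$ has distance $1+O(\delta)$ from the origin. So $S=\iota(\ell(\R^2))\cup\{0\}$ is a round sphere, with some center $x_0$ and radius $\rho=\frac12+O(\delta)$. The map $\Psi=\psi\circ(\iota\circ\ell)^{-1}:S\to d^{-1}M$ is a conformal diffeomorphism, and it sends $\iota(\ell(z))$ to $\iota(F(z))$. From the identity $|\iota(x)-\iota(y)|=|x-y|/(|x||y|)$, together with \eqref{comparison} and \eqref{bi-Lipschitz}, we read off
\[
|\Psi(q)-q|\le C\delta,\qquad|\Psi(q_1)-\Psi(q_2)|=(1+O(\delta))\,|q_1-q_2| .
\]
Comparing areas gives $4\pi d^{-2}=(1+O(\delta))4\pi\rho^2$, that is, $\rho d=1+O(\delta)$. Let $\Sp=\rho^{-1}(S-x_0)$ and
\[
\Phi(q)=d\cdot\big(\Psi(x_0+\rho q)-x_0\big).
\]
This map parameterizes a translate of $M$ conformally, and it satisfies \eqref{chords} and $|\Phi(q)-q|\le C\delta$. By \eqref{chords}, $|v|\le C\delta$.

\emph{Step 2. The $W^{2,2}$ estimate.} Write $w(q)=\Phi(q)-q$, and $H$ for $H\circ\Phi$. All integrals in this step are over $\Sp$. We have $\Delta\Phi=e^{2v}H$, $\Delta q=-2q$ and $\int|\nabla\Phi|^2=2\int e^{2v}=8\pi$. Hence
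\[
0=\int|\nabla\Phi|^2-\int|\nabla q|^2=4\int q\cdot w+\int|\nabla w|^2,
\]
so $\int q\cdot w\le0$. (This expansion of the Dirichlet energy also appears in \cite{BZ26}.) Since $\int e^{2v}H\cdot\Phi=-\int|\nabla\Phi|^2=-8\pi$ and $|v|+|w|\le C\delta$,
\begin{align*}
\frac14\int|H+2\Phi|^2e^{2v}&=\W(M)-4\pi+\int(|\Phi|^2-1)\,e^{2v}\\
&\le\delta^2+\int(2q\cdot w+|w|^2)\,e^{2v}\le2\int q\cdot w+C\delta^2\le C\delta^2 .
\end{align*}
Thus $\Delta w=e^{2v}(H+2\Phi)-2(e^{2v}\Phi-q)$ has $L^2$ norm at most $C\delta$. The estimate $\|w\|_{W^{2,2}}\le C(\|\Delta w\|_{L^2}+\|w\|_{L^2})$ on $\Sp$ now gives \eqref{main estimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $\delta_0=\min\{\delta_1,\sqrt{4\pi\gamma}\}$. Take the surfaces $M_k$ of Theorem \ref{approximation}, and dilate them by factors tending to $1$ so that they have area $4\pi$. Then $\W(M_k)\le4\pi+\hat\delta_k^2$ for some $\hat\delta_k\to\delta$, and Proposition \ref{smooth case} applies for large $k$. Fix a round unit sphere $\Sp$ centered at $0$. We obtain $x_k\in\R^n$, orthogonal matrices $O_k$, and conformal diffeomorphisms $\Phi_k:\Sp\to O_k(M_k-x_k)$ which satisfy \eqref{main estimate} and \eqref{chords} with $\hat\delta_k$ in place of $\delta$.

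The $x_k$ are bounded because $\Sigma$ is compact. Along a subsequence, $x_k\to x_\infty$, $O_k\to O_\infty$, and $\Phi_k\to\Phi$ weakly in $W^{2,2}$ and uniformly, with $d\Phi_k\to d\Phi$ almost everywhere. Then $\|\Phi-\id_{\Sp}\|_{W^{2,2}}\le C\delta$, and $d\Phi\otimes d\Phi=e^{2v}g_{\Sp}$ with $|v|\le C\delta$ almost everywhere. Lemma \ref{Wente}, applied in stereographic charts, shows that $v$ is continuous. The estimate \eqref{chords} passes to the limit, so $\Phi$ is a bi-Lipschitz homeomorphism onto its image. By Hausdorff convergence this image is $O_\infty(\Sigma-x_\infty)$. Hence $O_\infty^{-1}\circ\Phi\circ O_\infty$, defined on the unit sphere $O_\infty^{-1}\Sp$, is the required parameterization of $\Sigma-x_\infty$.
\end{proof}

\end{document}
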